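\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{\textbf{Redundancy Is Not All You Need \\ (for Weighted CSP Sparsification)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\SPR}{\operatorname{SPR}}
\newcommand{\wSPR}{\operatorname{wSPR}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
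\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek and Guruswami showed that, up to polylogarithmic factors, the optimal sparsifier size of a constraint satisfaction problem (CSP) is its \emph{non-redundancy} for unweighted instances and its \emph{chain length} for weighted ones. They asked whether the two parameters always agree up to polylogarithmic factors, in which case one parameter would govern both problems. The best separation so far, due to Brakensiek, Guruswami, and Putterman, is a factor of $2^{\Omega(\log^* n)}$.

\smallskip
We answer the question in the negative. We give an explicit relation over a finite domain whose non-redundancy on $n$ variables is $\Theta(n^6)$ and whose chain length is at least $n^6\cdot 2^{\Omega(\sqrt{\log n\cdot\log\log\log n})}$. Weights can therefore make CSP sparsifiers larger by a superpolylogarithmic factor. This gap exceeds any that the earlier reduction to the Ruzsa--Szemer\'edi problem could certify.

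\smallskip
The non-redundancy bound is a counting argument that uses two implications at once, chosen so that an ordered instance can evade one of them in every configuration. The long chain is built from a \emph{ladder} of subspaces, whose members meet in many dimensions or not at all according to the order of their indices. We do not obtain a polynomial separation, but we show that ladders of logarithmic dimension would give one for the same relation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A sparsifier of an optimization problem is a small reweighted part of an instance on which every solution has nearly its original value. In the classical examples, it makes little difference whether the input has weights. The cut sparsifiers of Bencz\'ur and Karger~\cite{BK96} have near-linear size for weighted and unweighted graphs alike, and the same holds for hypergraph cuts of bounded rank~\cite{KK15} and for linear codes~\cite{KPS24,KPS25}.

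All of these problems have natural formulations as constraint satisfaction problems (CSPs). For a general CSP, Brakensiek and Guruswami~\cite{BG25} determined the optimal sparsifier size in both settings, but their two answers are given by different parameters. Fix a relation $R\subseteq D^r$ over a finite domain $D$.
\begin{itemize}
\item The \emph{non-redundancy} $\NRD(R,n)$ is the largest number of $R$-clauses on $n$ variables such that no clause is implied by \emph{the others}.
\item The \emph{chain length} $\CL(R,n)$ is the largest number of $R$-clauses on $n$ variables that can be ordered so that no clause is implied by \emph{the earlier ones}.
\end{itemize}
Let $\overline R:=D^r\setminus R$. Up to factors polynomial in $\log n$ and $1/\eps$, optimal $\eps$-sparsifiers of $\CSP(\overline R)$ have size $\NRD(R,n)$ for unweighted instances and $\CL(R,n)$ for weighted ones. Clearly $\NRD(R,n)\le\CL(R,n)$. Whether the theory really needs two parameters is the first part of Question~9.2 of~\cite{BG25}: does every relation satisfy
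\begin{equation}\label{eq:question}
\CL(R,n)\le \NRD(R,n)\cdot(\log n)^{O(1)}\,?
\end{equation}
In this work we show that \eqref{eq:question} is false. All logarithms are to base $2$.

\subsection{Separating Non-redundancy from Chain Length}

Until recently, the two parameters were not known to differ by more than a constant factor. Brakensiek, Guruswami, and Putterman~\cite{BGP26} found a relation of arity $4$ with chain length $\Omega(n^3)$ and non-redundancy $O(n\cdot f(n))$, where $f(n)$ is the extremal function of the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RS78}. With Fox's bound on $f$~\cite{Fox11}, this is a gap of $2^{\Omega(\log^*n)}$, far too small to decide \eqref{eq:question}. Better bounds on $f$ would increase it, but only up to a point, since Behrend's construction~\cite{Beh46} gives $f(n)\ge n^2/2^{O(\sqrt{\log n})}$.

Our main result passes that limit. For large $n$, define
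\[
\Lambda(n):=2^{\frac1{100}\sqrt{\log n\,\cdot\,\log\log\log n}}.
\]

\begin{theorem}[Main]\label{thm:main}
There is an explicit relation $R\subseteq D^{12}$ with $|D|=16$ such that, for all sufficiently large $n$,
\[
\NRD(R,n)=\Theta(n^6)\qquad\text{and}\qquad \CL(R,n)\ge n^6\cdot\Lambda(n).
\]
\end{theorem}

The proof is elementary and self-contained. We have not optimized the arity, the domain size, or the constant in $\Lambda$. From now on, $R$ denotes this relation, which is defined in Section~\ref{sec:relation}.

\subsection{Weighted CSP Sparsification}

Write $\SPR$ and $\wSPR$ for the optimal sparsifier sizes in the unweighted and weighted settings. Theorem~\ref{thm:main} and the results of~\cite{BG25} give
\[
\SPR(\overline R,n,\eps)=O(n^6\log^6n/\eps^2)\qquad\text{and}\qquad \wSPR(\overline R,n,\eps)\ge n^6\cdot\Lambda(n).
\]
The construction also shows how the cost grows with the range of the weights.

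\begin{theorem}\label{thm:weighted}
Fix $\eps\in(0,1)$ and let $n$ be sufficiently large. For every integer $\ell$ with $1\le\ell\le\Lambda(n)$, there is an $n$-variable instance of $\CSP(\overline R)$ with $\Omega(\ell n^6)$ clauses and weights in $[1,n^{13\ell}]$ such that every $\eps$-sparsifier keeps every clause.
\end{theorem}

When the weights lie in $[1,\lambda]$, the upper bound of~\cite[Section~5]{BG25} loses a factor of roughly $\log\lambda$ over non-redundancy. That loss was known to be necessary for arbitrary set systems. Theorem~\ref{thm:weighted} shows that, up to polylogarithmic factors, it is necessary for a fixed CSP as long as $\log\lambda\le\Lambda(n)$.

\subsection{Ladders of Subspaces}

Our chains come from the following linear-algebraic object.

\begin{definition}\label{def:ladder}
An \emph{$(L,a,g)$-ladder} consists of subspaces $A_1,\dots,A_L$ and $B_1,\dots,B_L$ of a finite-dimensional vector space over $\F_2$, each of dimension at most $a$, such that
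\[
\dim(A_t\cap B_u)\ge g\quad\text{if }u\le t,\qquad\qquad A_t\cap B_u=\{0\}\quad\text{if }u>t.
\]
\end{definition}

\begin{theorem}\label{thm:ladder-to-chain}
If an $(L,a,g)$-ladder with $g\ge3\lceil\log L\rceil$ exists, then $\CL(R,n)\ge L\cdot(n/768)^6$ for every $n\ge 12\cdot2^{6a}$.
\end{theorem}

A binary tree gives such ladders with $a=O(\log^2L)$, which already refutes \eqref{eq:question} by a factor of $2^{\Omega(\sqrt{\log n})}$. Subspaces spanned by standard basis vectors cannot do better (Remark~\ref{rem:coordinate}). General subspaces can: we achieve $a=O(\log^2L/\log\log\log L)$.

Our separation is still $n^{o(1)}$. We leave open whether the gap can be polynomial, and also the second part of Question~9.2 of~\cite{BG25}, which asks whether chain length is at most a universal power of non-redundancy. By Theorem~\ref{thm:ladder-to-chain}, ladders with $a=O(\log L)$ would give a polynomial gap.

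\subsection{Technical Overview}\label{subsec:overview}

\paragraph{Why order rarely matters.} To bound non-redundancy, one shows that every large instance contains a configuration in which one clause, the \emph{root}, is implied by the rest. The same argument bounds chain length if the root can be chosen to come last. This is automatic in rank arguments, because the last clause of a linear dependence is a combination of the earlier ones. It is also typical of counting arguments. These find two copies of one object, and the later copy can supply the root. We need an argument that offers no such choice.

\paragraph{An inequality with two roots.} Think of a clause as an edge $(y,v,w,x)$ of a $4$-partite hypergraph with $m$ edges and with parts of sizes $n_y,n_v,n_w,n_x$. We count paths $(e_1,e_2,e_3)$ in which $e_1,e_2$ share their $v$-vertex and the distinct edges $e_2,e_3$ share their $y$-vertex. Unless $m=O(n_y)$, there are $\Omega(m^3/(n_vn_y))$ such paths.

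Our relation enforces two implications. The \emph{hexagon} implication is rooted at $e_1$, and shows that the two ends $x(e_1)$ and $w(e_3)$ of a path determine $e_1$. The \emph{square} implication is rooted at $e_3$, and shows that $e_1$ and $w(e_3)$ determine the rest of the path. A non-redundant instance must respect both, so its paths are determined by their ends and
\begin{equation}\label{eq:informal}
m=O\big(n_y+(n_yn_vn_wn_x)^{1/3}\big).
\end{equation}
Now suppose that the edges arrive in layers, and that edges with a common $v$-vertex lie in the same layer. If $e_3$ lies in an earlier layer than $e_1$ and $e_2$, only the hexagon implication applies. If it lies in a later layer, only the square implication applies. No path is subject to both.

\paragraph{A chain from linear algebra.} To exploit this, choose $a$-dimensional subspaces $A_t,B_t,K$ of $\F_2^d$. For each $J\in\F_2^d$, put in layer $t$ the edge
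\[
y=J,\qquad v=(t,J+A_t),\qquad w=(t,J+B_t),\qquad x=(t,J+K).
\]
To avoid the square implication we need $A_t\cap B_u=\{0\}$ for $u>t$. To avoid the hexagon implication we need $K\cap(A_t+B_u)=\{0\}$ for $u\le t$. Both conditions on one pair $(t,u)$ would force $d\ge3a$, which is the linear-algebraic form of \eqref{eq:informal}. Since they concern opposite orders, we can take $d<3a$ provided that $A_t$ and $B_u$ overlap whenever $u\le t$. This is what a ladder provides. Each dimension saved lets us double the number of layers.

\paragraph{Passing to a finite domain.} A witness for a root labels each variable with a set of \emph{marks}, recording how that variable is connected to the root. Four marks suffice to trace both implications. We also need $n_y=n^3$ and $n_v=n_w=n_x=n^2$, so that the two terms of \eqref{eq:informal} match. We arrange this by representing each vertex as a tuple of variables, and by running six copies of the linear construction side by side.

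\subsection{Related Work}

\paragraph{Non-redundancy and chain length.} Chain length goes back to work of Lagerkvist and Wahlstr\"om on kernelization~\cite{LW20}. Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} introduced non-redundancy, and showed that learning a CSP from partial membership queries takes between $\Omega(\NRD)$ and $O(\CL\cdot\log n)$ queries. Their two bounds are superpolylogarithmically far apart for our relation. The relationship between the parameters is also raised by Carbonnel~\cite{Car22}. Sharma and Velusamy~\cite{SV26} showed that non-redundancy governs the space needed to decide satisfiability in a stream.

\paragraph{Conditional relations.} We use the conditional non-redundancy of~\cite{BG25}. We remove the conditioning by appending extra coordinates, a device from~\cite{BGJLW25} that was applied to chain length in~\cite{BGP26}. Tracking tree-like patterns by finitely many marks is a standard idea from the study of Datalog and finite dualities~\cite{FV98,NT00}.

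\paragraph{Extremal combinatorics.} Our path count is in the tradition of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}. Ladders resemble the skew set-pair and subspace-pair systems of Lov\'asz and Frankl~\cite{Lov77,Fra82}, and our random projection plays the role of Lov\'asz's general position argument. The tree decomposition of the greater-than relation in Section~\ref{subsec:warmup} is folklore. The parity gadget in Section~\ref{subsec:parity} is modeled on the fixed spaces of commuting and anticommuting Pauli operators. Pratt~\cite{Pra25} used a product construction to show that ordered and unordered Ruzsa--Szemer\'edi graphs have comparable density, and we borrow its antichain idea in Section~\ref{subsec:disjunction}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:relation} defines the relation and bounds its non-redundancy. Section~\ref{sec:chain} turns ladders into chains. Section~\ref{sec:ladders} constructs ladders and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:applications} gives applications, and Section~\ref{sec:conclusion} lists open questions.

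\section{Preliminaries}\label{sec:prelim}

\subsection{CSPs}

Let $\Gamma\subseteq D^r$ be a relation. An $n$-variable \emph{instance} of $\CSP(\Gamma)$ is a set $H\subseteq[n]^r$ of \emph{clauses}. Variables may repeat within a clause. An assignment $\sigma:[n]\to D$ \emph{satisfies} a clause $e$ if the tuple $\sigma(e)$ lies in $\Gamma$, and \emph{violates} it otherwise.

\begin{definition}[\cite{LW20,BCK20}]
An instance $H$ is \emph{non-redundant} if each $e\in H$ has a \emph{witness} $\sigma_e$ that violates $e$ and satisfies all other clauses. It is a \emph{chain} if it can be ordered so that each $e\in H$ has an assignment that violates $e$ and satisfies all earlier clauses. The largest sizes of such instances on $n$ variables are $\NRD(\Gamma,n)$ and $\CL(\Gamma,n)$, respectively.
\end{definition}

As in~\cite{BGP26}, chain length counts clauses. The convention of~\cite{BG25} counts solution sets and is larger by one. Our chains have some additional structure.

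\begin{definition}
A \emph{layered chain} is an instance partitioned into \emph{layers} $H_1,\dots,H_L$ such that each $e\in H_t$ has an assignment $\sigma_e$ that violates $e$ and satisfies all other clauses of $H_1\cup\dots\cup H_t$.
\end{definition}

Listing the clauses layer by layer shows that a layered chain is a chain. Each single layer is non-redundant.

\begin{definition}[{\cite[Section~7]{BG25}}]
For relations $P\subseteq Q$, an instance $H$ is \emph{non-redundant for $P\mid Q$} if each $e\in H$ has a witness $\sigma_e$ with $\sigma_e(e)\in Q\setminus P$ and $\sigma_e(f)\in P$ for all $f\in H\setminus\{e\}$. The largest size of such an instance on $n$ variables is $\NRD(P\mid Q,n)$.
\end{definition}

\subsection{Sparsifiers}

Given an instance $H$ of $\CSP(\Gamma)$ and weights $\mu:H\to\R_{\ge0}$, the \emph{$\mu$-value} of an assignment is the total weight of the clauses it satisfies. An \emph{$\eps$-sparsifier} is a function $\widetilde\mu:H\to\R_{\ge0}$ such that the $\widetilde\mu$-value of every assignment lies between $1-\eps$ and $1+\eps$ times its $\mu$-value. Its size is the size of its support. We write $\wSPR(\Gamma,n,\eps)$ for the worst-case size of a smallest $\eps$-sparsifier on $n$ variables, and $\SPR(\Gamma,n,\eps)$ for the same quantity when $\mu\equiv1$. The following result is used only for the two bounds displayed before Theorem~\ref{thm:weighted}.

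\begin{theorem}[{\cite[Theorems~1.2 and~5.5]{BG25}}]
For every nonempty $\Gamma\subsetneq D^r$ and $\eps\in(0,1)$,
\[
\SPR(\overline\Gamma,n,\eps)=O\big(\NRD(\Gamma,n)(r\log n)^6/\eps^2\big)\qquad\text{and}\qquad\wSPR(\overline\Gamma,n,\eps)\ge\CL(\Gamma,n).
\]
\end{theorem}

\section{The Relation and Its Non-redundancy}\label{sec:relation}

\subsection{Marks and Rules}

Let $D$ be the set of the $16$ subsets of $\{0,1,2,3\}$. We call $0,1,2,3$ \emph{marks}. A tuple of elements of $D$ \emph{carries} the mark $i$ if \emph{every} entry of the tuple contains $i$.

Split a tuple in $D^9$ into four \emph{blocks} $(y,v,w,x)\in D^3\times D^2\times D^2\times D^2$. Write $\sY_i$ for the statement that $y$ carries $i$, and define $\sV_i,\sW_i,\sX_i$ likewise. Let $Q\subseteq D^9$ consist of the tuples that obey the following ten rules.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\text{(H1)}&\sV_0\Rightarrow\sY_1 & \text{(H4)}&\sV_2\Rightarrow\sY_2 & \text{(S1)}&\sY_0\Rightarrow\sV_0\vee\sV_3\\[2pt]
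\text{(H2)}&\sY_1\Rightarrow\sW_1 & \text{(H5)}&\sY_2\wedge\sW_1\Rightarrow\sY_1 & \text{(S2)}&\sW_0\Rightarrow\sY_3\\[2pt]
\text{(H3)}&\sX_0\Rightarrow\sV_2 & \text{(H6)}&\sY_1\wedge\sV_2\Rightarrow\sV_0 & \text{(S3)}&\sY_3\wedge\sV_3\Rightarrow\sY_0
\end{array}
\]
\[
\text{(U)}\quad(\sV_0\wedge\sX_0)\vee(\sY_0\wedge\sV_0)\vee(\sY_0\wedge\sW_0)\ \Rightarrow\ \sY_0\wedge\sV_0\wedge\sW_0\wedge\sX_0.
\]
The mark $0$ is meant to indicate a block of the root. The H-rules trace the hexagon and the S-rules trace the square.

Let $P$ consist of the tuples of $Q$ in which at least one of the four blocks does not carry $0$. Finally, append a fifth block $z\in D^3$ and define
\[
R:=\{(p,z)\in Q\times D^3:\ p\in P\text{ or }z\text{ does not carry }0\}\subseteq D^{12}.
\]
In words, a tuple lies in $R$ if it obeys the rules and its five blocks do not all carry $0$.

\subsection{Hexagons and Squares}

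In this subsection, $H\subseteq[n]^9$ is non-redundant for $P\mid Q$. For $e\in H$, write $y(e)\in[n]^3$ and $v(e),w(e),x(e)\in[n]^2$ for its blocks of variables. Once an assignment is fixed, we say that a block of variables carries a mark if its image does.

Under the witness $\sigma_e$, every clause of $H$ obeys the rules, and $e$ is the only clause whose four blocks all carry $0$. By (U), this has the following consequence.
\begin{equation}\label{eq:unique}
\text{Under $\sigma_e$, a clause with $\sV_0\wedge\sX_0$, with $\sY_0\wedge\sV_0$, or with $\sY_0\wedge\sW_0$ must equal $e$.}
\end{equation}

A \emph{path} is a triple $(e_1,e_2,e_3)\in H^3$ with
\[
v(e_1)=v(e_2),\qquad y(e_2)=y(e_3),\qquad e_2\ne e_3.
\]
In the next two lemmas, $(e_1,e_2,e_3)$ and $(f_1,f_2,f_3)$ are paths. No further distinctness among these six clauses is assumed.

\begin{lemma}[Hexagon]\label{lem:hexagon}
If $x(e_1)=x(f_1)$ and $w(e_3)=w(f_3)$, then $e_1=f_1$.
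\end{lemma}

\begin{proof}
We work under $\sigma_{e_1}$, starting along the first path. The block $v(e_1)=v(e_2)$ carries $0$. By (H1) at $e_2$, the block $y(e_2)=y(e_3)$ carries $1$. By (H2) at $e_3$, the block $w(e_3)=w(f_3)$ carries $1$.

Next we follow the second path. The block $x(e_1)=x(f_1)$ carries $0$. By (H3) at $f_1$, the block $v(f_1)=v(f_2)$ carries $2$. By (H4) at $f_2$, the block $y(f_2)=y(f_3)$ carries $2$.

Now (H5) at $f_3$ shows that $y(f_3)=y(f_2)$ carries $1$. Then (H6) at $f_2$ shows that $v(f_2)=v(f_1)$ carries $0$. So $f_1$ has $\sV_0\wedge\sX_0$, and $f_1=e_1$ by \eqref{eq:unique}.
\end{proof}

\begin{lemma}[Square]\label{lem:square}
If $v(e_2)=v(f_2)$ and $w(e_3)=w(f_3)$, then $e_3=f_3$ and $e_2=f_2$.
\end{lemma}

\begin{proof}
We work under $\sigma_{e_3}$. The block $y(e_3)=y(e_2)$ carries $0$. Since $e_2\ne e_3$, \eqref{eq:unique} shows that $v(e_2)$ does not carry $0$. By (S1) at $e_2$, the block $v(e_2)=v(f_2)$ therefore carries $3$.

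The block $w(e_3)=w(f_3)$ carries $0$. By (S2) at $f_3$, the block $y(f_3)=y(f_2)$ carries $3$. Then (S3) at $f_2$ shows that this block also carries $0$. So $f_3$ has $\sY_0\wedge\sW_0$, and $f_3=e_3$ by \eqref{eq:unique}.

It follows that $y(f_2)=y(e_2)$. Hence $f_2$ has $\sY_0\wedge\sV_0$ under $\sigma_{e_2}$, and $f_2=e_2$.
\end{proof}

\begin{proposition}\label{prop:conditional}
$\NRD(P\mid Q,n)\le8n^3$.
\end{proposition}

\begin{proof}
We first show that a path is determined by the pair $(x(e_1),w(e_3))$. If two paths have the same pair, then $e_1=f_1$ by Lemma~\ref{lem:hexagon}. This gives $v(e_2)=v(f_2)$, so Lemma~\ref{lem:square} shows that the paths are equal. Thus $H$ has at most $n^4$ paths.

Suppose that $m:=|H|\ge8n^3$. Call a clause \emph{good} if its $v$-block occurs in at least $m/(4n^2)$ clauses and its $y$-block occurs in at least $m/(4n^3)$ clauses. There are $n^2$ possible $v$-blocks and $n^3$ possible $y$-blocks, so each condition fails for at most $m/4$ clauses. Hence at least $m/2$ clauses are good. A good clause $e_2$ extends to a path with at least $m/(4n^2)$ choices of $e_1$ and at least $m/(4n^3)-1\ge m/(8n^3)$ choices of $e_3$. The number of paths is therefore at least $m^3/(64n^5)\ge8n^4$, a contradiction.
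\end{proof}

\subsection{Removing the Conditioning}

\begin{theorem}\label{thm:upper}
$\NRD(R,n)\le92n^6$.
\end{theorem}

\begin{proof}
Let $H$ be a non-redundant instance of $\CSP(R)$ with witnesses $\sigma_e$. We split the clauses according to why $\sigma_e(e)\notin R$.

\textbf{Case 1, $\sigma_e(e)$ breaks a rule.} A broken rule can be certified by six of the first nine coordinates. Indeed, a broken instance of (S1) is certified by the five coordinates of $y$ and $v$. For any other rule, take the blocks of a premise that holds, which have at most five coordinates in total, and one coordinate that lacks a required mark. So we can choose a set $I(e)\subseteq[9]$ of size $6$ such that every tuple agreeing with $\sigma_e(e)$ on $I(e)$ lies outside $R$. If $e\ne f$ had $I(e)=I(f)$ and used the same variables in those coordinates, then $\sigma_e$ would violate $f$. Hence this case covers at most $\binom96n^6=84n^6$ clauses.

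\textbf{Case 2, $\sigma_e(e)$ obeys the rules.} Then all five of its blocks carry $0$. Divide these clauses into at most $n^3$ groups according to their $z$-block. If $e\ne f$ lie in one group, then $z(f)=z(e)$ carries $0$ under $\sigma_e$. Since $\sigma_e(f)\in R$, the first nine coordinates of $\sigma_e(f)$ lie in $P$, while those of $\sigma_e(e)$ lie in $Q\setminus P$. So deleting the $z$-block turns the group into an instance of the same size that is non-redundant for $P\mid Q$. By Proposition~\ref{prop:conditional}, this case covers at most $8n^6$ clauses.
\end{proof}

\section{From Ladders to Chains}\label{sec:chain}

In this section we prove Theorem~\ref{thm:ladder-to-chain}.

\subsection{Compressing a Ladder}

The ambient space of a ladder may be very large. We first map it into a space of dimension slightly below $3a$.

\begin{lemma}\label{lem:compress}
Let $h:=\lceil\log L\rceil$ and $d:=3a-h$. If an $(L,a,g)$-ladder with $g\ge3h$ exists, then there are subspaces $A_1,\dots,A_L,B_1,\dots,B_L,K$ of $\F_2^d$, each of dimension exactly $a$, such that
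\begin{align}
A_t\cap B_u&=\{0\}&&\text{whenever }u>t,\label{eq:square-cond}\\
K\cap(A_t+B_u)&=\{0\}&&\text{whenever }u\le t.\label{eq:hexagon-cond}
\end{align}
\end{lemma}

\begin{proof}
Enlarge each subspace of the ladder to dimension exactly $a$, using new basis vectors that belong to no other subspace. This leaves the intersections $A_t\cap B_u$ unchanged. Let $K$ be spanned by $a$ further new basis vectors. Now \eqref{eq:square-cond} and \eqref{eq:hexagon-cond} hold in the enlarged space.

Define $E_{t,u}:=A_t+B_u$ for $u>t$, and $E_{t,u}:=A_t+B_u+K$ for $u\le t$. In the first case the dimension is $2a$, and in the second it is at most $3a-g$. As $g\le\dim(A_1\cap B_1)\le a$, the bound $3a-g$ holds in both cases.

Let $\varphi$ be a uniformly random linear map into $\F_2^d$. It sends each nonzero vector to $0$ with probability $2^{-d}$. So the probability that it fails to be injective on some $E_{t,u}$ is strictly less than
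\[
L^2\cdot2^{3a-g-d}=L^2\cdot2^{h-g}\le1.
\]
Fix a map $\varphi$ that is injective on every $E_{t,u}$, and replace each subspace by its image. This preserves the dimensions, since $A_t,B_t,K\subseteq E_{t,t}$, and it preserves \eqref{eq:square-cond} and \eqref{eq:hexagon-cond}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ladder-to-chain}}

\begin{theorem}[Theorem~\ref{thm:ladder-to-chain}, layered version]\label{thm:layered}
Suppose that an $(L,a,g)$-ladder with $g\ge3\lceil\log L\rceil$ exists, and let $n\ge12\cdot2^{6a}$. Then $\CSP(R)$ has a layered chain on $n$ variables with $L$ layers, each containing at least $(n/768)^6$ clauses.
\end{theorem}

\begin{proof}
Let $h:=\lceil\log L\rceil$. A ladder remains a ladder when the parameter $a$ is increased, so we may take $a$ to be the largest integer with $12\cdot2^{6a-2h}\le n$. Put $d:=3a-h$ and $N:=2^{2d}$. Then $n/768<N\le n/12$. Let $A_t,B_t,K\subseteq\F_2^d$ be given by Lemma~\ref{lem:compress}.

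\textbf{The variables.} Let $J=(J_1,\dots,J_6)$ range over $(\F_2^d)^6$. We split the six indices into the \emph{pairs} $\{1,2\},\{3,4\},\{5,6\}$, and also into the \emph{triples} $\{1,2,3\},\{4,5,6\}$. There are five disjoint kinds of variables:
\begin{align*}
y(I,J)&:=\big(I,\ (J_i)_{i\in I}\big)&&\text{for a pair }I,\\
v(I,u,J)&:=\big(I,\ u,\ (J_i+A_u)_{i\in I}\big)&&\text{for a triple $I$ and }u\in[L],\\
w(I,u,J)&:=\big(I,\ u,\ (J_i+B_u)_{i\in I}\big)&&\text{for a triple $I$ and }u\in[L],\\
x(I,u,J)&:=\big(I,\ u,\ (J_i+K)_{i\in I}\big)&&\text{for a triple $I$ and }u\in[L],\\
z(j,\zeta)&:=(j,\zeta)&&\text{for $j\in[3]$ and }\zeta\in[N].
\end{align*}
There are $3N$ variables of kind $y$ and $3N$ of kind $z$. For each triple $I$, each of the other three kinds has $L\cdot2^{3(d-a)}=L\cdot2^{6a-3h}\le N$ variables. The total is at most $12N\le n$.

\textbf{The clauses.} For $u\in[L]$, $J\in(\F_2^d)^6$ and $\zeta\in[N]^3$, let $e(u,J,\zeta)$ be the following clause. Its $y$-block lists $y(I,J)$ for the three pairs $I$. Its $v$-, $w$- and $x$-blocks list $v(I,u,J)$, $w(I,u,J)$ and $x(I,u,J)$ for the two triples $I$. Its $z$-block lists $z(j,\zeta_j)$ for $j\in[3]$. The clause determines $(u,J,\zeta)$. Layer $u$ consists of the clauses $e(u,J,\zeta)$, and so has $2^{6d}N^3=N^6$ members.

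\textbf{The witnesses.} Fix a root $e(t,J^*,\zeta^*)$, and write $\Delta:=J-J^*$. For a subspace $S$, we write $\Delta_I\in S$ if $\Delta_i\in S$ for all $i\in I$. A variable receives a mark exactly when the condition in the table holds, where a dash means never.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
&mark $0$&mark $1$&mark $2$&mark $3$\\\hline
$y(I,J)$&$\Delta_I\in\{0\}$&$\Delta_I\in A_t$&$\Delta_I\in A_t+K$&$\Delta_I\in B_t$\\
$v(I,u,J)$&$u=t,\ \Delta_I\in A_t$&--&$u=t,\ \Delta_I\in A_t+K$&$u<t,\ \Delta_I\in A_u$\\
$w(I,u,J)$&$u=t,\ \Delta_I\in B_t$&$\Delta_I\in A_t+B_u$&--&--\\
$x(I,u,J)$&$u=t,\ \Delta_I\in K$&--&--&--\\
$z(j,\zeta)$&$\zeta=\zeta_j^*$&--&--&--
\end{tabular}
\end{center}
This is well defined. The conditions on $v(I,u,J)$, $w(I,u,J)$ and $x(I,u,J)$ are unchanged when any $J_i$ is shifted by an element of $A_u$, $B_u$ and $K$, respectively.

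\textbf{Checking the rules.} Consider a clause $e(u,J,\zeta)$ with $u\le t$. The pairs partition $[6]$, as do the triples. So each of its first four blocks carries a mark exactly when the condition in the table holds with $I=[6]$. We write $\Delta\in S$ for $\Delta_{[6]}\in S$.
\begin{itemize}
\item Rules (H1), (H4), (H6) and (S2) can be read directly from the table.
\item Rules (H2) and (H3) hold because $A_t\subseteq A_t+B_u$ and $K\subseteq A_t+K$.
\item The premise of (H5) says that $\Delta\in(A_t+K)\cap(A_t+B_u)$. If $\alpha\in A_t$, $\kappa\in K$ and $\alpha+\kappa\in A_t+B_u$, then $\kappa\in A_t+B_u$. Since $u\le t$, \eqref{eq:hexagon-cond} gives $\kappa=0$. Hence $\Delta\in A_t$, which is $\sY_1$.
\item The premise of (S1) says that $\Delta=0$. Then $\sV_0$ holds if $u=t$, and $\sV_3$ holds if $u<t$.
\item The premise of (S3) says that $u<t$ and $\Delta\in A_u\cap B_t$. This intersection is $\{0\}$ by \eqref{eq:square-cond}, with the two indices exchanged. Hence $\sY_0$ holds.
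\item Each of the three premises of (U) forces $u=t$ and $\Delta=0$. For $\sV_0\wedge\sX_0$ this uses $A_t\cap K=\{0\}$, which follows from \eqref{eq:hexagon-cond}. When $u=t$ and $\Delta=0$, all four blocks carry $0$.
\end{itemize}
Thus every clause in the first $t$ layers obeys the rules. Its five blocks all carry $0$ if and only if $(u,J,\zeta)=(t,J^*,\zeta^*)$. So the root is the only violated clause in these layers.
\end{proof}

\section{Constructing Ladders}\label{sec:ladders}

\subsection{Warmup: A Binary Tree}\label{subsec:warmup}

\begin{proposition}\label{prop:tree}
For all integers $b,g\ge1$, there is a $(2^b,(b+1)g,g)$-ladder.
\end{proposition}

\begin{proof}
Index the subspaces by $\{0,1\}^b$ in lexicographic order. Take a direct sum of $g$-dimensional spaces $E_p$, one for each binary string $p$ of length at most $b$. Let $A_t$ be the sum of $E_t$ and all $E_p$ such that $p1$ is a prefix of $t$. Let $B_u$ be the sum of $E_u$ and all $E_p$ such that $p0$ is a prefix of $u$. These share a summand exactly when $t=u$, or when $t$ has a $1$ at the first position where $t$ and $u$ differ. That is, they share a summand exactly when $u\le t$.
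\end{proof}

Taking $g=3b$ in Theorem~\ref{thm:ladder-to-chain} gives $\CL(R,n)\ge n^6\cdot2^{\Omega(\sqrt{\log n})}$. Together with Theorem~\ref{thm:upper}, this refutes \eqref{eq:question}.

\begin{remark}\label{rem:coordinate}
If all the subspaces are spanned by subsets of one basis, then $a=\Omega(g\log L)$, so the tree is optimal. To see this, give each pair $u\le t$ the weight $1/(t-u+1)$. The total weight is at least $L(\ln L-1)$. Suppose that a basis vector lies in $p$ of the spaces $A_t$ and in $q$ of the spaces $B_u$. Every such $u$ is at most every such $t$, so the pairs sharing this vector have weight at most $\sum_{i\le p,\,j\le q}1/(i+j-1)\le p+q$. Summing over basis vectors gives $gL(\ln L-1)\le2La$.
\end{remark}

\subsection{A Parity Gadget}\label{subsec:parity}

Each level of the binary tree spends up to $g$ dimensions to compare one bit. The next lemma compares two symbols from an alphabet of any size $k$ using $2g$ dimensions. The price is that $g$ must be exponential in $k$.

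\begin{lemma}\label{lem:parity}
Let $k\ge2$, and let $U$ be the space of all functions $\{0,1\}^k\to\F_2$. There are subspaces $S_1,\dots,S_k,T_1,\dots,T_k$ of $U$, each of dimension $2^{k-1}$, such that $\dim(S_i\cap T_j)=2^{k-2}$ for $j<i$ and $S_i\cap T_j=\{0\}$ for $j\ge i$.
\end{lemma}

\begin{proof}
Let $S_i$ consist of the functions that do not depend on the $i$th bit. Let $T_j$ consist of the functions supported on $\Omega_j:=\{\omega\in\{0,1\}^k:\omega_1+\dots+\omega_j\text{ is even}\}$. Both have dimension $2^{k-1}$.

Pair up the points of $\{0,1\}^k$ by flipping the $i$th bit. The dimension of $S_i\cap T_j$ is the number of pairs contained in $\Omega_j$. If $j\ge i$, the flip changes the parity, so there are none. If $j<i$, the flip preserves $\Omega_j$, so there are $2^{k-2}$.
\end{proof}

\begin{proposition}\label{prop:ladder}
For all integers $k\ge2$ and $s\ge1$, there is a $\big(k^s,\,(s+1)2^{k-1},\,2^{k-2}\big)$-ladder.
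\end{proposition}

\begin{proof}
Index the subspaces by $[k]^s$ in lexicographic order. Take a direct sum of copies of $U$, one for each string $p$ over $[k]$ of length at most $s$. For a subspace $S\subseteq U$, write $S^{(p)}$ for its copy in the summand $p$. Fix a subspace $E\subseteq U$ of dimension $2^{k-2}$, and define
\[
A_t:=E^{(t)}\oplus\bigoplus_{i=1}^sS_{t_i}^{(t_1\cdots t_{i-1})},\qquad\qquad B_u:=E^{(u)}\oplus\bigoplus_{i=1}^sT_{u_i}^{(u_1\cdots u_{i-1})}.
\]
Both have dimension at most $(s+1)2^{k-1}$. Their intersection can be computed one summand at a time, and only common prefixes of $t$ and $u$ contribute.

If $t=u$, the intersection contains $E^{(t)}$. Otherwise, let $i$ be the first position with $t_i\ne u_i$. Each earlier position $j$ contributes a copy of $S_{t_j}\cap T_{t_j}=\{0\}$. Position $i$ contributes a copy of $S_{t_i}\cap T_{u_i}$. By Lemma~\ref{lem:parity}, this has dimension $2^{k-2}$ if $u<t$ and is $\{0\}$ if $u>t$.
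\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and let $k$ be the largest integer with $4^k/\log k\le\log n$. We may assume that $k\ge10$. Apply Proposition~\ref{prop:ladder} with $s:=\lfloor2^k/(16\log k)\rfloor\ge1$. The resulting $(L,a,g)$-ladder satisfies
\[
2^{k-5}\le\log L\le2^{k-4},\qquad g=2^{k-2}\ge3\lceil\log L\rceil,\qquad a\le s\,2^k\le\frac{4^k}{16\log k}\le\frac{\log n}{16}.
\]
In particular, $12\cdot2^{6a}\le12n^{3/8}\le n$. By Theorem~\ref{thm:layered}, there is a layered chain on $n$ variables with $L$ layers, each of size at least $(n/768)^6$. A single layer is non-redundant, so Theorem~\ref{thm:upper} gives $\NRD(R,n)=\Theta(n^6)$.

It remains to estimate $L$. By the choice of $k$, we have $4^{k+1}>\log n\cdot\log(k+1)$. This implies $k+1>\frac12\log\log n$, and so $\log(k+1)\ge\frac12\log\log\log n$ for large $n$. Therefore $4^k>\frac18\log n\cdot\log\log\log n$, and
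\begin{equation}\label{eq:L}
\log L\ge\frac{2^k}{32}\ge\frac1{91}\sqrt{\log n\cdot\log\log\log n}.
\end{equation}
For large $n$ this gives $L\ge768^6\cdot\Lambda(n)$, and hence $\CL(R,n)\ge L(n/768)^6\ge n^6\cdot\Lambda(n)$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section, $H_1,\dots,H_L$ is the layered chain on $n$ variables from Section~\ref{subsec:main-proof}. Recall that $L\ge\Lambda(n)$ and that each layer has at least $(n/768)^6$ clauses.

\subsection{Weighted Sparsification}

We use geometrically decreasing weights, as in the lower bound of~\cite[Section~5]{BG25}, but we need only one weight per layer.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
View $H:=H_1\cup\dots\cup H_\ell$ as an instance of $\CSP(\overline R)$. It has $\Omega(\ell n^6)$ clauses, and trivially at most $n^{12}$. Give each clause of $H_t$ the weight $\mu_t:=n^{13(\ell-t)}$.

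For $e\in H_t$, the assignment $\sigma_e$ satisfies $e$ as a clause of $\CSP(\overline R)$. All other clauses that it satisfies lie in later layers, and their total weight is at most $n^{12}\cdot\mu_t/n^{13}\le\mu_t$. So the value of $\sigma_e$ lies in $[\mu_t,2\mu_t]$.

Let $\widetilde\mu$ be an $\eps$-sparsifier. Applying its guarantee to $\sigma_e$ shows that $\widetilde\mu(e)\le4\mu_t$ for every $t$ and every $e\in H_t$. Now suppose that $\widetilde\mu(e)=0$ for some $e\in H_t$. Then only later layers contribute to the $\widetilde\mu$-value of $\sigma_e$, which is therefore at most $n^{12}\cdot4\mu_t/n^{13}=4\mu_t/n$. For $n>4/(1-\eps)$ this is less than $(1-\eps)\mu_t$, a contradiction.
\end{proof}

\subsection{Non-redundancy Is Not Multiplicative}\label{subsec:disjunction}

The separation also has a consequence that makes no mention of weights or orders. Let $R^{\vee}\subseteq D^{24}$ consist of the pairs $(p,p')$ with $p\in R$ or $p'\in R$. One might expect its non-redundancy to be about the square of that of $R$, but it is superpolylogarithmically larger.

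\begin{corollary}
$\NRD(R^\vee,2n)\ge\Omega\big(\Lambda(n)\cdot\NRD(R,2n)^2\big)$.
\end{corollary}

\begin{proof}
Take two copies of the layered chain on disjoint sets of variables. Form all clauses $(e,e')$ in which $e$ lies in layer $t$ of the first copy and $e'$ lies in layer $L+1-t$ of the second, for some $t\in[L]$. There are $\Omega(Ln^{12})$ of these.

The assignment $(\sigma_e,\sigma_{e'})$ violates $(e,e')$. Let $(f,f')$ be any other clause, with $f$ in layer $u$. If $u<t$, then $\sigma_e$ satisfies $f$. If $u>t$, then $f'$ lies in an earlier layer than $e'$, so $\sigma_{e'}$ satisfies $f'$. If $u=t$, then $f\ne e$ or $f'\ne e'$, and the corresponding half is satisfied. So the instance is non-redundant, and the claim follows from Theorem~\ref{thm:upper}.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that non-redundancy and chain length can differ by more than any polylogarithmic factor, so the unweighted and weighted sparsification theorems of~\cite{BG25} cannot be merged into one. We close with three questions.

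\paragraph{A polynomial separation.} It remains possible that the two parameters always have the same exponent.

\begin{question}
Is there a relation $\Gamma$ over a finite domain and a constant $\delta>0$ such that $\CL(\Gamma,n)\ge n^{\delta}\cdot\NRD(\Gamma,n)$ for infinitely many $n$?
\end{question}

\paragraph{The dimension of ladders.} Suppose that, for some constant $C$ and infinitely many $L$, there is an $(L,a,g)$-ladder with $g\ge3\lceil\log L\rceil$ and $a\le C\log L$. Taking $n=12\cdot2^{6a}$ in Theorem~\ref{thm:ladder-to-chain} would then give $\CL(R,n)=\Omega(n^{6+1/(6C)})$ for infinitely many $n$. Our ladders have $a=O(\log^2L/\log\log\log L)$. The only lower bound we know for general subspaces is the trivial $a\ge g$.

\begin{question}
What is the least $a$ for which an $(L,a,3\lceil\log L\rceil)$-ladder exists?
\end{question}

\paragraph{Boolean relations.} Our argument relies on a single variable holding several marks. Splitting each variable into four Boolean variables increases the number of possible blocks, and the count in Proposition~\ref{prop:conditional} no longer matches the construction.

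\begin{question}
Does \eqref{eq:question} hold for every Boolean relation?
\end{question}

\end{document}
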